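\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic symmetry of fully nonlinear parabolic systems]{Asymptotic symmetry of fully nonlinear parabolic systems in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

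\begin{document}

\begin{abstract}
We study bounded non-negative solutions of fully nonlinear, non-autonomous parabolic equations and cooperative systems in $\R^n$ that are invariant under rigid motions and have zero as a linearly stable state. If the initial datum vanishes at infinity, at any rate, then the solution dies out, or forms arbitrarily wide plateaus, or stays localized and becomes radially decreasing about a fixed point exponentially fast. We also prove that localized ancient solutions are symmetric. This extends the symmetry theorems of Pol\'a\v{c}ik \cite{P1,P2} from scalar quasilinear equations to fully nonlinear systems and, for radial symmetry in the Cauchy problem, removes the hypothesis of decay uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We study the shape, for large times, of non-negative solutions $u=(u_1,\dots,u_m)$ of
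\begin{equation}\label{eq system}
\pa_t u_i=F_i(t,u,Du_i,D^2u_i),\qquad x\in\R^n,\quad i=1,\dots,m,
\end{equation}
where $n,m\geq1$. For $z\in\R^m$ we write $|z|=\max_i|z_i|$, and inequalities between vectors, or between a vector and a number, hold componentwise. Similarly $|Du|=\max_i|Du_i|$ and $|D^2u|=\max_i|D^2u_i|$, with the operator norm on matrices. By a \emph{solution} we always mean a classical solution such that
\begin{equation}\label{eq bounds}
u\geq0,\qquad |u|,\ |Du|,\ |D^2u|\leq M,
\end{equation}
for a fixed, arbitrarily large, constant $M$.

Let $\Lambda\geq1$, $\gamma\in(0,1]$ and $\delta\in(0,M]$. Denote the Pucci operators by $\cM^-(X)=\Lambda^{-1}\operatorname{tr}X^+-\Lambda\operatorname{tr}X^-$ and $\cM^+(X)=-\cM^-(-X)$. We impose the following conditions for all $i$ and $t$, and only for arguments in the range \eqref{eq bounds}.
\begin{enumerate}
\item[(H1)] \emph{Parabolicity.} $F_i(t,0,0,0)=0$ and
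\[
F_i(t,z,p,X)-F_i(t,z',p',X')\geq\cM^-(X-X')-\Lambda|p-p'|-\Lambda|z-z'|.
\]
\item[(H2)] \emph{Stability of zero.} If $0\leq z'\leq z$, $z_i-z_i'=|z-z'|$ and $|z|,|p|,|X|\leq\delta$, then
\[
F_i(t,z,p,X)\leq F_i(t,z',p,X)-\gamma|z-z'|.
\]
\item[(H3)] \emph{Irreducible cooperation.} $F_i$ is non-decreasing in $z_j$ for $j\neq i$. Moreover, there are a strongly connected directed graph without loops on $\{1,\dots,m\}$ and a function $S\in C^1([0,\infty))$, with $S(0)=0$ and $S'>0$ on $(0,\infty)$, such that $F_i-S(z_j)$ is non-decreasing in $z_j$ for each edge $j\to i$.
\item[(H4)] \emph{Isotropy.} $F_i(t,z,Op,OXO^T)=F_i(t,z,p,X)$ for every orthogonal matrix $O$.
\end{enumerate}
When $m=1$, (H3) is void and (H2) says that $\pa_zF\leq-\gamma$ near the origin.

Positive decaying solutions of the corresponding elliptic problems are radial. This was proved by Gidas, Ni and Nirenberg \cite{GNN} for semilinear equations, by C.~Li \cite{Li} for fully nonlinear ones, and by Busca and Sirakov \cite{BS} for semilinear systems. The parabolic version of the question is whether solutions become radial as $t\to\infty$. In bounded domains it has been answered for fully nonlinear equations and for cooperative systems \cite{HP,BaS,P3,FP}. In $\R^n$, the theorems of Pol\'a\v{c}ik \cite{P1,P2} cover scalar quasilinear equations, and solutions that are assumed to decay uniformly over their time interval $I$:
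\begin{equation}\label{eq uniform}
\lim_{|x|\to\infty}\ \sup_{t\in I}\big(|u|+|Du|+|D^2u|\big)(t,x)=0.
\end{equation}
The survey \cite{P4} describes both theories. As far as we know, the whole-space problem has remained open for fully nonlinear equations and for systems, even under \eqref{eq uniform}.

There are two obstacles. The center of symmetry is not known in advance, and it might drift. In addition, \eqref{eq uniform} might fail because the solution splits into bumps that separate slowly, and there is no energy with which to rule this out. Our main result shows that a solution which does not spread can do neither.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H4)}. Let $u$ be a solution of \eqref{eq system} in $[0,\infty)\times\R^n$ with $D^2u$ uniformly continuous in $x$, uniformly in $t$. If $u(0,x)\to0$ as $|x|\to\infty$, then exactly one of the following holds.
\begin{enumerate}
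\item[(i)] \emph{Extinction:} $|u(t,x)|\leq Ce^{-t/C}$.
\item[(ii)] \emph{Formation of plateaus:} there are $t_k\to\infty$ and $x_k\in\R^n$ such that $u(t_k,x_k+\cdot)$ converges locally uniformly to a non-zero constant vector.
\item[(iii)] \emph{Localization and symmetrization:} there is $x^*\in\R^n$ such that $\liminf_{t\to\infty}u_i(t,x^*)>0$ for all $i$, and
\begin{align}
|u(t,x)|&\leq C\big(e^{-|x|/C}+e^{-t/C}\big),\label{eq localization}\\
u(t,x)&\leq u(t,y)+Ce^{-t/C}\qquad\text{whenever }|x-x^*|\geq|y-x^*|.\label{eq radial}
\end{align}
\end{enumerate}
The constant $C>0$ depends on $u$ and on the data in {\rm(H1)--(H3)}.
\end{theorem}

For instance, alternative (ii) cannot occur if $u(t,\cdot)$ is bounded in $L^q(\R^n)$ for some $q<\infty$. Solutions of type (iii) separate the other two types.

\begin{corollary}\label{cor threshold}
Let $u\leq\tilde u$ be two distinct solutions as in Theorem \ref{thm1}. If $\tilde u$ satisfies {\rm(iii)}, then $u$ satisfies {\rm(i)}. If $u$ satisfies {\rm(iii)}, then $\tilde u$ satisfies {\rm(ii)}.
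\end{corollary}

\begin{remark}[Earlier work on semilinear equations]
For compactly supported data, splitting is excluded by a reflection argument that goes back to Jones \cite{J}. Under this assumption, Busca, Jendoubi and Pol\'a\v{c}ik \cite{BJP} proved convergence of localized solutions of $\pa_tu=\Delta u+f(u)$, and Pol\'a\v{c}ik \cite{P5} obtained sharp thresholds and asymptotic symmetry for $\pa_tu=\Delta u+f(t,u)$. The related linear theory of exponential separation is due to H\'uska and Pol\'a\v{c}ik \cite{HuP}. Without compact support, Restrepo \cite{R} excluded splitting for $W^{1,2}$ data by an energy method, for autonomous scalar equations with a unique non-degenerate ground state. These variational results also give convergence to a steady state, which cannot be expected when $F$ depends on $t$.
\end{remark}

\begin{remark}[On the hypotheses]
Theorem \ref{thm1} applies to
\[
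\pa_tu=\cM^\pm(D^2u)-u+b(t)u^p,\qquad\text{and to}\qquad
\begin{cases}\pa_tu=\Delta u-u+v^p,\\ \pa_tv=d\Delta v-v+u^q,\end{cases}
\]
where $p,q>1$, $d>0$, and $b$ is bounded and Lipschitz. In these examples the assumptions on $Du$ and $D^2u$ follow, for $t\geq1$, from the boundedness of the solution and interior estimates. Irreducibility is necessary, since uncoupled components can have different centers. Some condition like (H2) is needed as well: for supercritical equations $\pa_tu=\Delta u+u^p$, Pol\'a\v{c}ik and Yanagida \cite{PY} constructed positive solutions with no asymptotic center.
\end{remark}

\subsection{Extension to a single reflection and to ancient solutions}
Under \eqref{eq uniform}, each direction can be treated separately. For a unit vector $\xi$ and $\mu\in\R$, let $x^\mu=x+2(\mu-x\cdot\xi)\xi$ be the reflection of $x$ across the plane $\{x\cdot\xi=\mu\}$.

\begin{theorem}\label{thm2}
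Assume {\rm(H1)--(H3)}, and assume {\rm(H4)} only for $O=\mathrm{Id}-2\xi\otimes\xi$. Let $u$ be a solution of \eqref{eq system} in $I\times\R^n$ that satisfies \eqref{eq uniform}.
\begin{enumerate}
\item[(a)] If $I=[0,\infty)$, there are $\lambda^*\in\R$ and $C>0$ such that $|u(t,x)-u(t,x^{\lambda^*})|\leq Ce^{-t/C}$ for all $x$, and $u(t,x)\leq u(t,x^\mu)+Ce^{-t/C}$ whenever $x\cdot\xi\geq\mu\geq\lambda^*$.
\item[(b)] If $I=(-\infty,0]$ and $u\not\equiv0$, there is $\lambda^*\in\R$ such that $u(t,x)=u(t,x^{\lambda^*})$ everywhere and $\pa_\xi u<0$ for $x\cdot\xi>\lambda^*$. If {\rm(H4)} holds in full, $u$ is radial and strictly decreasing about a point independent of $t$.
\end{enumerate}
\end{theorem}

In part (b) the uniformity in \eqref{eq uniform} cannot be dropped, as the colliding pulses of Matano and Pol\'a\v{c}ik \cite{MP} show.

\subsection{Strategy of the proof}
For general data, the inequality $u(t,x)\leq u(t,x^\mu)$ required by the method of moving planes may fail for every plane and every time. We work instead with its defect, and we use two mechanisms.
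\begin{enumerate}
\item A small defect decays exponentially if the plane is allowed to retreat by a distance proportional to that defect.
\item If the defect is small outside a slab, compared with the width of the slab, then one of its faces can be moved inward by a fixed fraction of the width.
\end{enumerate}
Alternating the two shrinks the slab geometrically, which yields both the center and the rate. The first mechanism adapts to reflections the device of Fife and McLeod \cite{FM}, who exchanged an error in amplitude for a shift of a traveling front. We combine it with a concave weight of the kind used for narrow domains \cite{BN}. The second is an improvement of oscillation, as in the proof of H\"older estimates. Neither requires differentiating $F$.

To obtain \eqref{eq uniform} we apply the first mechanism, from a large time $T$ on, to all planes that miss a ball of radius comparable to $T$. In the absence of plateaus, $u$ has slope at least $c/T$ where this is needed, whereas the defect is exponentially small in $T$.

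\subsection{Organization of the paper}
Section \ref{sec background} contains the differential inequalities and the strong maximum principle that we use. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor threshold} are proved in Section \ref{sec main}. Two barrier lemmas, which do not depend on the rest of the paper, are proved in Section \ref{sec barriers}.

\section{Background material}\label{sec background}

Fix $M,\Lambda,\gamma,\delta,S$ and the graph in (H3), and call a system \emph{admissible} if it satisfies (H1)--(H3) with these data. Translations in time and rigid motions preserve this class. By (H1) and \eqref{eq bounds}, solutions of admissible systems have $|\pa_tu|$ uniformly bounded. Hence any sequence of them on $[-T,0]\times\R^n$ has a subsequence that converges locally uniformly, and the spatial gradients converge too, by interpolation. We write $u^k\to U$ for this convergence. We never need an equation for $U$.

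Set $\kappa=\gamma/2$ and
\[
\cL v=\pa_tv-\cM^-(D^2v)+\Lambda|Dv|,\qquad\cP v=\cL v+\Lambda v.
\]
Both operators are positively homogeneous. The \emph{core} of a solution $u$ is the set
\[
\cC=\big\{(t,x):\max\{|u|,|Du|,|D^2u|\}>\delta\big\}.
\]

\begin{proposition}\label{prop difference}
Let $u,\tilde u$ solve the same admissible system, and let $w=\tilde u-u$. Then
\begin{equation}\label{eq twosided}
\cM^-(D^2w_i)-\Lambda|Dw_i|-\Lambda|w|\leq\pa_tw_i\leq\cM^+(D^2w_i)+\Lambda|Dw_i|+\Lambda|w|,
\end{equation}
\begin{equation}\label{eq coupling}
\cP w_i\geq-2\Lambda|w^-|,\qquad
\cP w_i\geq\big(S(\tilde u_j)-S(u_j)\big)^+-2\Lambda|w^-|\quad\text{if }j\to i.
\end{equation}
At a point where $w_i=\min_jw_j=-d<0$ we have
\begin{equation}\label{eq minimum}
\cL w_i\geq-\Lambda d,\qquad\text{and}\qquad\cL w_i\geq\gamma d\quad\text{if the point is not in the core of }u.
\end{equation}
\end{proposition}

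\begin{proof}
Inequality \eqref{eq twosided} is (H1) applied in both directions. Fix a point and put $f(z)=F_i(t,z,Du_i,D^2u_i)$ and $z'=\min\{u,\tilde u\}$, so that $\tilde u-z'=w^+$ and $u-z'=w^-$. By (H1),
\[
\cL w_i\geq\big[f(\tilde u)-f(z')\big]+\big[f(z')-f(u)\big].
\]
The second bracket is at least $-\Lambda|w^-|$. By (H1) and (H3), the first is at least $-\Lambda w_i^+$, and it is at least $S(\tilde u_j)-S(z_j')-\Lambda w_i^+$ if $j\to i$. This gives \eqref{eq coupling}. In the situation of \eqref{eq minimum} we have $w_i^+=0$ and $w_i^-=|w^-|=d$, which gives the first bound. Outside the core, (H2) shows that the second bracket is at least $\gamma d$.
\end{proof}

The only substantial outside result that we need is the interior estimate of Krylov and Safonov \cite{KS}.

\begin{proposition}\label{prop KS}
Let $Q\subset\R^{1+n}$ be open, and let $v\in C^{1,2}(Q)$ satisfy $|v|\leq A$ and
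\[
\cM^-(D^2v)-\Lambda|Dv|-A\leq\pa_tv\leq\cM^+(D^2v)+\Lambda|Dv|+A.
\]
Then $v$ is H\"older continuous on each compact $\cK\subset Q$, with exponent and norm controlled by $n,\Lambda,A,\cK$ and $Q$.
\end{proposition}

We finish with a strong maximum principle for sequences. Constant sequences are allowed.

\begin{proposition}\label{prop strong}
Let $u^k$ solve admissible systems in $[-T,0]\times\R^n$, with $u^k\to U$. Suppose that $U(s,\cdot)\not\equiv0$ for some $s\in(-T,0)$.
\begin{enumerate}
\item[(a)] All components of $U$ are positive in $(s,0]\times\R^n$.
\item[(b)] Let $d_k>0$. Let either $v^k=(\tilde u^k-u^k)/d_k$, where $\tilde u^k$ solves the same system as $u^k$, or $v^k=-\pa_\xi u^k/d_k$, where $|\xi|=1$. Let $\Omega\subset\R^n$ be open and convex, and assume that $(v^k)^-\to0$ locally uniformly in $(-T,0]\times\Omega$. Assume also that, for some $j$, $y\in\Omega$ and $c>0$, we have $v_j^k\geq c$ in a fixed neighborhood of $(s,y)$ for all large $k$. Then
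\[
\liminf_{k\to\infty}\min_{\cK}v_i^k>0\qquad\text{for all $i$ and all compact }\cK\subset(s,0]\times\Omega.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Comparing $u^k$ with the zero solution in \eqref{eq coupling}, we get $\cP u_i^k\geq0$, and $\cP u_i^k\geq S(u_j^k)$ if $j\to i$. By Lemma \ref{lemma spreading}, some $U_j$ is positive in $(s,0]\times\R^n$. If $j\to i$, then $\cP u_i^k$ has a positive lower bound near $(s',0)$, for each $s'\in(s,0)$ and all large $k$. The same lemma shows that $U_i>0$ in $(s,0]\times\R^n$. We conclude by following the edges of the graph.

(b) The second case reduces to the first. Indeed, if $h_k=d_k/k$ and $\tilde u^k(t,x)=u^k(t,x-h_k\xi)$, then $(\tilde u^k-u^k)/(h_kd_k)$ differs from $-\pa_\xi u^k/d_k$ by at most $M/k$.

In the first case, \eqref{eq coupling} gives $(\cP v_i^k)^-\to0$ locally uniformly in $(-T,0]\times\Omega$. So the conclusion holds for the component $j$, by Lemma \ref{lemma spreading}. Let $j\to i$ and $s'\in(s,0)$. Near $(s',y)$ we have $v_j^k\geq c_1$ and, by (a), $u_j^k\geq c_1$, for some $c_1>0$ and all large $k$. There \eqref{eq coupling} yields
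\[
\cP v_i^k\geq c_1\min_{[c_1,M]}S'-o(1).
\]
Since $s'$ is arbitrary, Lemma \ref{lemma spreading} gives the conclusion for the component $i$. Again we follow the edges of the graph.
\end{proof}

\section{Proof of the main results}\label{sec main}

\subsection{Setup}
In this section $u$ solves an admissible system in $I\times\R^n$, and
\begin{equation}\label{eq decay}
u(t,x)\to0\quad\text{as }|x|\to\infty,\text{ locally uniformly in }t\in I.
\end{equation}
In the setting of Theorem \ref{thm1} this holds by Lemma \ref{lemma barriers}(a). We only consider unit vectors $\xi$ for which (H4) holds with $O=\mathrm{Id}-2\xi\otimes\xi$, so that $u(t,x^\mu)$ solves the same system as $u$. Define the \emph{reflection defect}
\[
\Gamma_\xi(t,\lambda)=\sup\big\{u_i(t,x)-u_i(t,x^\mu)\ :\ x\cdot\xi\geq\mu\geq\lambda,\ 1\leq i\leq m\big\}.
\]
It is non-increasing in $\lambda$, and $0\leq\Gamma_\xi(t,\lambda)\leq\sup_{x\cdot\xi\geq\lambda}|u(t,x)|$. Translating $x$ and the plane together shows that it is $2M$-Lipschitz in $\lambda$. If $y\cdot\xi\geq\lambda$ and $h\geq0$, then
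\begin{equation}\label{eq monotone}
u(t,y+h\xi)\leq u(t,y)+\Gamma_\xi(t,\lambda),\qquad\pa_\xi u(t,y)\leq\sqrt{2M\,\Gamma_\xi(t,\lambda)}.
\end{equation}
For the first inequality take $\mu=y\cdot\xi+h/2$. It gives $\pa_\xi u\leq\Gamma_\xi/h+Mh/2$, and the second follows by optimizing in $h$. The defect of the slab $\{\alpha\leq x\cdot\xi\leq\beta\}$ is
\[
\Gamma(t;\alpha,\beta)=\max\{\Gamma_\xi(t,\beta),\Gamma_{-\xi}(t,-\alpha)\}.
\]

We call $u$ \emph{localized} if \eqref{eq uniform} holds and $\sup_x|u(t,x)|\geq\delta$ for all $t\in I$. Constants in statements about localized solutions depend only on the admissibility data and on a modulus of decay in \eqref{eq uniform}. In particular, they do not depend on $\xi$ or on $I$. For localized solutions with a common modulus, every limit $U$ tends to zero at spatial infinity and satisfies $U(s,\cdot)\not\equiv0$ for all $s$.

\subsubsection{The first contact with a retreating plane}
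Fix $\eta\in(0,1)$ such that $\Lambda^{-1}\eta^{-2}-\Lambda\eta^{-1}\geq6(\Lambda+1)$.

\begin{lemma}\label{lemma contact}
Let $E$ be a closed set of unit vectors and let $t_0\in I$. Let $\e(t)=Ae^{-\kappa t}$ with $A>0$, and let $\lambda(t)$ be $C^1$ and non-decreasing. Suppose that $\Gamma_\xi(t_0,\lambda(t_0))<\e(t_0)$ for all $\xi\in E$. Then either
\begin{equation}\label{eq good}
\Gamma_\xi(t,\lambda(t))\leq2\e(t)\qquad\text{for all }\xi\in E
\end{equation}
holds at all times $t\geq t_0$ in $I$, or there is $t_1>t_0$ such that \eqref{eq good} holds on $[t_0,t_1]$ and, for some $\xi\in E$, $x\in\R^n$ and $i$,
\begin{equation}\label{eq contact}
(t_1,x)\in\cC,\qquad x\cdot\xi\geq\lambda(t_1)+\eta,\qquad-\lambda'(t_1)\,\pa_\xi u_i(t_1,x)\leq(\Lambda+1)\e(t_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(s)=2-e^{-s/\eta}$, so that $1\leq g\leq2$ for $s\geq0$. For $t\geq t_0$, $\xi\in E$ and $x\cdot\xi\geq\mu\geq\lambda(t)$, set
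\[
Z_i(t,\xi,\mu,x)=u_i(t,x^\mu)-u_i(t,x)+\e(t)\,g(x\cdot\xi-\mu).
\]
These functions are positive at $t=t_0$, and \eqref{eq good} holds as long as they are non-negative. By \eqref{eq decay}, the set where $\min_iZ_i\leq0$ is compact over each compact time interval. Suppose that it is not empty. Then there is a first time $t_1>t_0$ at which some $Z_i$ vanishes, say at $(\xi,\mu,x)$. Here $s=x\cdot\xi-\mu>0$, because $Z_i=\e$ on the plane. All quantities below are evaluated at this point.

We have $D_xZ_i=0$ and $D_x^2Z_i\geq0$. We also have $\pa_\mu Z_i\geq0$, since $\mu$ may be increased. The curve $t\mapsto(t,\xi,\mu+\lambda(t)-\lambda(t_1),x)$ lies in the domain for $t_0\leq t\leq t_1$, so
\begin{equation}\label{eq upper}
\pa_tZ_i\leq-\lambda'\,\pa_\mu Z_i\leq0.
\end{equation}
Now $\pa_\mu Z_i=2(\pa_\xi u_i)(t_1,x^\mu)-\e g'$, while $\xi\cdot D_xZ_i=0$ reads $(\pa_\xi u_i)(t_1,x^\mu)=\e g'-\pa_\xi u_i(t_1,x)$. Therefore
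\begin{equation}\label{eq dmu}
\pa_\mu Z_i=\e g'-2\pa_\xi u_i(t_1,x)\geq-2\pa_\xi u_i(t_1,x).
\end{equation}

The function $w(t,y)=u(t,y^\mu)-u(t,y)$ satisfies, at $(t_1,x)$,
\[
w_i=\min_jw_j=-\e g,\qquad Dw_i=-\e g'\xi,\qquad D^2w_i\geq-\e g''\,\xi\otimes\xi.
\]
By the choice of $\eta$,
\[
\pa_tZ_i=\cL w_i+\cM^-(D^2w_i)-\Lambda|Dw_i|-\kappa\e g
\geq\cL w_i+6(\Lambda+1)\e e^{-s/\eta}-\kappa\e g.
\]
If $(t_1,x)\notin\cC$, then \eqref{eq minimum} gives $\pa_tZ_i\geq(\gamma-\kappa)\e g>0$, against \eqref{eq upper}. In every case \eqref{eq minimum} gives
\[
\pa_tZ_i\geq(\Lambda+1)\,\e\,\big(6e^{-s/\eta}-2\big).
\]
The right-hand side is positive if $s\leq\eta$, so $s>\eta$. Finally, \eqref{eq upper} now yields $\lambda'\pa_\mu Z_i\leq2(\Lambda+1)\e$, and \eqref{eq dmu} completes the proof of \eqref{eq contact}.
\end{proof}

\subsection{Geometric decay of the slab}
Localized solutions have the following two properties, which are proved in Lemmas \ref{lemma persistence} and \ref{lemma narrowing}.
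\begin{enumerate}
\item[(P1)] \textbf{Decay of a small defect.} There are $\e_*>0$ and $K\geq1$ with the following property. If $0<\e_0\leq\e_*$ and $\Gamma_\xi(t,\lambda_0)\leq\e_0$ on $[t_0-1,t_0]\subset I$, then
\[
\Gamma_\xi(t,\lambda_0+K\e_0)\leq4\e_0e^{-\kappa(t-t_0)}\qquad\text{for all }t\geq t_0\text{ in }I.
\]
\item[(P2)] \textbf{Narrowing of the slab.} Given $L,\rho>0$, the following holds for every sufficiently small $\theta>0$. Let $-L\leq\alpha<\beta\leq L$ and $\ell=\beta-\alpha$, and suppose that $\Gamma(t;\alpha,\beta)\leq\theta^2\ell$ on $[t_0-3,t_0]\subset I$. Then one of the inequalities
\[
\Gamma(t;\alpha,\beta-\theta\ell)\leq\rho\theta\ell,\qquad\Gamma(t;\alpha+\theta\ell,\beta)\leq\rho\theta\ell
\]
holds on the whole interval $[t_0-1,t_0]$.
\end{enumerate}
When $\rho$ is small, the gain in (P2) exceeds the loss in (P1).

\begin{lemma}\label{lemma iteration}
Let $u$ be localized. There are $L,T_*>0$ and $\theta\in(0,1)$ with the following property. Given $s\in I$, put $t_k=s+(k+1)T_*$ and $\ell_k=(1-\theta/2)^kL$. For those $k\geq0$ with $t_k\in I$, there are intervals $[\alpha_k,\beta_k]\subset[-L,L]$ of length $\ell_k$ such that
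\begin{equation}\label{eq iteration}
\Gamma(t;\alpha_k,\beta_k)\leq\theta^2\ell_k\qquad\text{for all }t\geq t_k-3\text{ in }I.
\end{equation}
Consecutive intervals satisfy $|\alpha_{k+1}-\alpha_k|\leq\theta\ell_k$ and $|\beta_{k+1}-\beta_k|\leq\theta\ell_k$.
\end{lemma}

\begin{proof}
Choose $\lambda_0>0$ such that $|u|\leq\e_*$ for $|x|\geq\lambda_0$. Set $L=2(\lambda_0+K\e_*)$ and $\rho=1/(4K)$, and fix $\theta<\min\{1,\e_*/L\}$ for which (P2) holds. Then take $T_*\geq4$ such that
\[
4\e_*e^{-\kappa(T_*-4)}\leq\theta^2L,\qquad e^{-\kappa(T_*-3)}\leq\theta/2.
\]
Apply (P1) to $\pm\xi$ at time $s+1$, with $\e_0=\e_*$. This gives \eqref{eq iteration} for $[\alpha_0,\beta_0]=[-L/2,L/2]$.

Assume \eqref{eq iteration} for some $k$. By (P2), we can move one endpoint inward by $\theta\ell_k$, so that the new slab has defect at most $\e_0:=\rho\theta\ell_k\leq\e_*$ on $[t_k-1,t_k]$. Next we move both endpoints outward by $K\e_0=\theta\ell_k/4$. The resulting interval $[\alpha_{k+1},\beta_{k+1}]$ has length $\ell_{k+1}$. By (P1), its defect for $t\geq t_{k+1}-3$ is at most
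\[
4\rho\theta\ell_ke^{-\kappa(T_*-3)}\leq\theta^2\ell_k/2\leq\theta^2\ell_{k+1}.
\]
The total outward displacement of an endpoint is at most $\sum_k\theta\ell_k/4=L/2$, so all the intervals lie in $[-L,L]$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) If $\sup_x|u(t,x)|<\delta$ at some time, then $u$ decays exponentially by Lemma \ref{lemma barriers}(b), and any $\lambda^*$ will do. Otherwise $u$ is localized. In Lemma \ref{lemma iteration}, with $s=0$, the endpoints converge to a common limit $\lambda^*$, and they differ from it by at most $\sum_{j\geq k}\theta\ell_j=2\ell_k$. Since the defect is $2M$-Lipschitz, $\Gamma(t;\lambda^*,\lambda^*)\leq(1+4M)\ell_k$ for $t\geq t_k$. Hence
\begin{equation}\label{eq rate}
\Gamma(t;\lambda^*,\lambda^*)\leq Ce^{-t/C},
\end{equation}
with $C$ independent of $\xi$. This contains both claims.

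(b) If $\sup_x|u(t,x)|<\delta$ along a sequence of times tending to $-\infty$, then $u\equiv0$ by Lemma \ref{lemma barriers}(b). So $u$ is localized on some interval $(-\infty,T_0]$. For each $k$, Lemma \ref{lemma iteration} with $s$ sufficiently negative provides an interval of length $\ell_k$ in $[-L,L]$ whose slab has defect at most $\ell_k$ on $[T_0-k,T_0]$. A subsequence of these intervals converges to a point $\lambda^*$, and $\Gamma(t;\lambda^*,\lambda^*)=0$ for $t\leq T_0$.

This identity persists for $t>T_0$. Indeed, let $\mu\geq\lambda^*$, $w=u(t,x^\mu)-u(t,x)$ and $d(t)=\e e^{(\Lambda+1)t}$ with $\e>0$. At a first zero of $\min_iw_i+d$ in $\{x\cdot\xi\geq\mu\}$, we would have $\cL w_i\leq-(\Lambda+1)d$ for the minimizing index, against \eqref{eq minimum}. Letting $\e\to0$ gives $\Gamma_\xi(t,\lambda^*)=0$, and the same argument applies to $-\xi$.

Thus $u$ is symmetric, and $\pa_\xi u\leq0$ in $\Omega=\{x\cdot\xi>\lambda^*\}$. By Proposition \ref{prop strong}(a), $u$ is positive. As it decays, $\pa_\xi u_1$ is negative somewhere in $\Omega$ at each time. Proposition \ref{prop strong}(b) then gives $\pa_\xi u<0$ in $I\times\Omega$. Under (H4) this holds for every $\xi$, and all the planes of symmetry contain the maximum point of $u_1(0,\cdot)$. So $u$ is radial about that point.
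\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The three alternatives exclude one another. Suppose that (i) and (ii) fail. By Lemma \ref{lemma barriers}(b), $\sup_x|u(t,x)|\geq\delta$ for all $t$. By Lemma \ref{lemma confinement} below, \eqref{eq localization} holds and $u$ is localized on $[1,\infty)$. Therefore, for every unit vector $\xi$ there is $\lambda^*(\xi)$ satisfying \eqref{eq rate}, with the same constant $C$.

Let $V$ be a limit of $u_1(t_k,\cdot)$ along some $t_k\to\infty$. It is positive by Proposition \ref{prop strong}(a) and integrable by \eqref{eq localization}. It is also symmetric about each plane $\{x\cdot\xi=\lambda^*(\xi)\}$. Hence its barycenter $x^*$ satisfies $x^*\cdot\xi=\lambda^*(\xi)$ for all $\xi$.

Given $x\neq y$ with $|x-x^*|\geq|y-x^*|$, take $\xi=(x-y)/|x-y|$ and $\mu=(x+y)\cdot\xi/2$. Then $y=x^\mu$, $x\cdot\xi\geq\mu$, and
\[
\mu-x^*\cdot\xi=\frac{|x-x^*|^2-|y-x^*|^2}{2|x-y|}\geq0.
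\]
So \eqref{eq radial} follows from \eqref{eq rate}. The lower bound at $x^*$ follows from Proposition \ref{prop strong}(a), applied to time translates of $u$.
\end{proof}

\subsection{Decay of a small defect}
We first show that an almost monotone localized solution has a definite slope.

\begin{lemma}\label{lemma steep}
Let $u$ be localized and let $R,\eta'>0$. There is $\sigma\in(0,1)$ with the following property. If $[t-1,t]\subset I$, $|x|\leq R$, and
\[
\pa_\xi u\leq\sigma\qquad\text{in }[t-1,t]\times\{y:(y-x)\cdot\xi>-\eta'\},
\]
then $\pa_\xi u_i(t,x)<-\sigma$ for all $i$.
\end{lemma}

\begin{proof}
Take counterexamples $u^k$ for $\sigma=1/k$. After a translation and a rotation, $(t,x)=(0,0)$ and $\xi$ is the first coordinate vector. Along a subsequence, $u^k\to U$. By Proposition \ref{prop strong}(a), $U_1(-\frac12,0)>0$. Since the translations are bounded, $U$ decays at infinity. Hence $\pa_\xi U_1(-\frac12,r\xi)<0$ for some $r>0$. Proposition \ref{prop strong}(b), with $v^k=-\pa_\xi u^k$ and $\Omega=\{y_1>-\eta'\}$, gives $\liminf_k\min_iv_i^k(0,0)>0$. This contradicts $\min_iv_i^k(0,0)\leq1/k$.
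\end{proof}

\begin{lemma}\label{lemma persistence}
Localized solutions satisfy {\rm(P1)}.
\end{lemma}

\begin{proof}
By \eqref{eq uniform}, $\cC\subset I\times B_R$ for some $R$. Let $\sigma$ be given by Lemma \ref{lemma steep} for $R$ and $\eta'=\eta$. Set $\e_*=\sigma^2/(8M)$ and $K=2(\Lambda+1)/(\kappa\sigma)$. We apply Lemma \ref{lemma contact} with $E=\{\xi\}$ and
\[
\e(t)=2\e_0e^{-\kappa(t-t_0)},\qquad\lambda(t)=\lambda_0+K\e_0\big(1-e^{-\kappa(t-t_0)}\big).
\]
Its first alternative implies (P1). In the second, $\Gamma_\xi(t,\lambda(t_1))\leq4\e_0$ on $[t_1-1,t_1]$. By \eqref{eq monotone}, $\pa_\xi u\leq\sigma$ in $[t_1-1,t_1]\times\{y\cdot\xi\geq\lambda(t_1)\}$. So Lemma \ref{lemma steep} applies at the point in \eqref{eq contact}, and $-\pa_\xi u_i(t_1,x)>\sigma$. Since $\lambda'=K\kappa\e/2=(\Lambda+1)\e/\sigma$, this contradicts the last inequality in \eqref{eq contact}.
\end{proof}

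\subsection{Narrowing of the slab}

\begin{lemma}\label{lemma narrowing}
Localized solutions satisfy {\rm(P2)}.
\end{lemma}

\begin{proof}
\noindent{\it Preparations.} Suppose that there are counterexamples $u^k,\alpha_k,\beta_k,\ell_k$ with $\theta_k\to0$. We may assume that $t_0=0$, that $\xi$ is the first coordinate vector, and that $u^k\to U$, $\alpha_k\to\alpha$ and $\beta_k\to\beta$. The case $\alpha=\beta$ is allowed. For $y=(y_1,y')$ in $\Omega=\{y_1>0\}$, define
\[
\Phi^k(t,\mu,y)=u^k(t,\mu-y_1,y')-u^k(t,\mu+y_1,y').
\]
By hypothesis, on $[-3,0]$ we have $\Phi^k\geq-\theta_k^2\ell_k$ for $\mu\geq\beta_k$, and $\Phi^k\leq\theta_k^2\ell_k$ for $\mu\leq\alpha_k$. Moreover $|\pa_\mu\Phi^k|\leq2M\min\{1,y_1\}$. By this bound and the uniform decay of $Du^k$, there is a compact $\cK\subset\Omega$, independent of $k$, such that
\begin{equation}\label{eq offK}
|\pa_\mu\Phi^k|\leq\rho/2\qquad\text{for }y\in\Omega\setminus\cK,\ |\mu|\leq L.
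\end{equation}

\medskip
\noindent{\it Step 1: We find a strict inequality at one of the faces.} Put
\[
v^k=\Phi^k(\cdot,\beta_k,\cdot)/\ell_k,\qquad\bar v^k=-\Phi^k(\cdot,\alpha_k,\cdot)/\ell_k.
\]
Both functions are at least $-\theta_k^2$, and their sum is the average of $\pa_\mu\Phi^k$ over $[\alpha_k,\beta_k]$. So they are uniformly bounded. Each is a multiple of the difference of two solutions of the same system. By \eqref{eq twosided} and Proposition \ref{prop KS}, along a subsequence they converge locally uniformly in $(-3,0)\times\Omega$ to continuous functions $V,\bar V\geq0$. Passing to the limit in the average, we get $V+\bar V=-\pa_{y_1}W$, where
\[
W(t,y)=\int_0^1\big[U(t,\mu_r-y_1,y')+U(t,\mu_r+y_1,y')\big]\,dr,\qquad\mu_r=\alpha+r(\beta-\alpha).
\]
By Proposition \ref{prop strong}(a), $W(-2,\cdot)$ is positive, and it tends to zero as $y_1\to\infty$. Hence some component of $V$ or of $\bar V$ is positive at a point of $\{-2\}\times\Omega$. After replacing $\xi$ by $-\xi$ if necessary, it is a component of $V$. Proposition \ref{prop strong}(b) then gives $c>0$ such that $v^k\geq c$ on $[-1,0]\times\cK$ for all large $k$.

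\medskip
\noindent{\it Step 2: We move that face.} Let $t\in[-1,0]$ and $\beta_k-\theta_k\ell_k\leq\mu\leq\beta_k$, with $k$ large. For $y\in\cK$ we have $\Phi^k\geq(c-2M\theta_k)\ell_k\geq0$. For $y\in\Omega\setminus\cK$, \eqref{eq offK} gives
\[
\Phi^k\geq-\theta_k^2\ell_k-\tfrac12\rho\theta_k\ell_k\geq-\rho\theta_k\ell_k.
\]
Together with the hypothesis, this shows that $\Gamma(t;\alpha_k,\beta_k-\theta_k\ell_k)\leq\rho\theta_k\ell_k$ on $[-1,0]$, a contradiction.
\end{proof}

\subsection{Confinement in the absence of plateaus}

\begin{lemma}\label{lemma confinement}
Let $u$ be as in Theorem \ref{thm1}, and suppose that {\rm(ii)} fails. Then \eqref{eq localization} holds, and so does \eqref{eq uniform} with $I=[1,\infty)$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1: The derivatives are small where $u$ is small.} We claim that
\begin{equation}\label{eq jets}
t_k\geq1,\quad u(t_k,x_k)\to0\qquad\Longrightarrow\qquad\big(|Du|+|D^2u|\big)(t_k,x_k)\to0.
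\end{equation}
Indeed, any limit of $u(t_k+\cdot,x_k+\cdot)$ on $[-1,0]\times\R^n$ vanishes at $(0,0)$, so it vanishes identically by Proposition \ref{prop strong}(a). As the Hessians are equicontinuous in $x$, the convergence at time $0$ holds in $C^2_{\rm loc}$. This proves \eqref{eq jets}. In particular, there is $a\in(0,\delta]$ such that $|u|>a$ on $\cC\cap\{t\geq1\}$.

\medskip
\noindent{\it Step 2: A cone of monotone directions forces a slope.} We claim that there is $\sigma\in(0,1)$ with the following property. Let $t\geq1/\sigma$, $\omega>0$, $|\xi|=1$ and $|u(t,x)|\geq a/2$. Suppose that, for all $j$,
\begin{equation}\label{eq conehyp}
\pa_\xi u_j+\omega|Du_j|\leq\sigma\omega\qquad\text{in }[t-1,t]\times\{y\in B_{1/\sigma}(x):(y-x)\cdot\xi>-\eta/2\}.
\end{equation}
Then $\pa_\xi u_i(t,x)<-\sigma\omega$ for all $i$.

If not, take counterexamples $t_k,\omega_k,\xi_k,x_k$ for $\sigma=1/k$. Let $u^k(s,y)=u(t_k+s,x_k+O_ky)$, where the orthogonal matrix $O_k$ maps the first coordinate vector to $\xi_k$. We may assume that $u^k\to U$. Put $v^k=-\pa_{y_1}u^k/\omega_k$ and $\Omega=\{y_1>-\eta/2\}$. Then
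\[
v_j^k\geq|Du_j^k|-1/k\quad\text{in }[-1,0]\times(\Omega\cap B_k),\qquad\min_iv_i^k(0,0)\leq1/k.
\]
If some $DU_j$ were non-zero at a point of $(-1,0)\times\Omega$, this would contradict Proposition \ref{prop strong}(b). By continuity, $U(0,\cdot)$ equals a constant $z$ in $\Omega$, and $|z|\geq a/2$. If $r_k\to\infty$ slowly enough, then $u(t_k,x_k+r_k\xi_k+\cdot)\to z$ locally uniformly. This is alternative (ii), which we have excluded.

\medskip
\noindent{\it Step 3: We choose the retreating planes.} By Lemma \ref{lemma barriers}(a), there are $c_0,A>0$ such that, for every $T\geq1$,
\[
\sup\big\{|u(t,x)|:T-1\leq t\leq T,\ |x|\geq\lambda_0\big\}<Ae^{-\kappa T},\qquad\lambda_0:=(c_0+1)T.
\]
Define
\[
\e(t)=Ae^{-\kappa t},\qquad\lambda(t)=\lambda_0+1-e^{-\kappa t/2},\qquad\tau=2\sqrt{M\e(T)},\qquad\omega_0=\frac{\eta}{14(\lambda_0+1)}<\frac14.
\]
Since $\omega_0$ is of order $1/T$, we can fix $T\geq1/\sigma$ so large that
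\begin{equation}\label{eq choiceT}
4\e(T)\leq a,\qquad\sigma\lambda_0>4M,\qquad2\tau\leq\sigma\omega_0,\qquad\frac{2(\Lambda+1)A}{\kappa}\,e^{-\kappa T/2}\leq\sigma\omega_0.
\end{equation}
Lemma \ref{lemma contact} applies with $t_0=T$ and with $E$ the whole unit sphere.

Let $t_1\geq T$ be any time such that \eqref{eq good} holds on $[T,t_1]$, and write $\lambda_1=\lambda(t_1)$. Note that $\lambda_1\geq1/\sigma$. For $t\in[t_1-1,t_1]$ and all unit vectors $\xi$ we have $\Gamma_\xi(t,\lambda_1)\leq2\e(T)$. By \eqref{eq monotone}, $\nu\cdot Du_j(t,y)\leq\tau|\nu|$ for every vector $\nu$ with $y\cdot\nu\geq\lambda_1|\nu|$. Take $\nu=\xi+\omega\zeta$, with $\omega\in(0,1)$, and maximize over $|\zeta|\leq1$. For these times we obtain
\begin{equation}\label{eq cone}
\pa_\xi u_j(t,y)+\omega|Du_j(t,y)|\leq2\tau\qquad\text{if }\ y\cdot\xi-\lambda_1\geq\omega(|y|+\lambda_1).
\end{equation}

We claim that
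\begin{equation}\label{eq confined}
|u(t_1,x)|\leq a\qquad\text{for }|x|\geq5\lambda_1.
\end{equation}
Suppose that this fails at $x$, and let $\xi=x/|x|$ and $r\in[4\lambda_1,5\lambda_1]$. By \eqref{eq monotone} and \eqref{eq choiceT}, $|u(t_1,r\xi)|\geq a/2$. Points $y\in B_{1/\sigma}(r\xi)$ satisfy $y\cdot\xi-\lambda_1\geq2\lambda_1$ and $|y|+\lambda_1\leq7\lambda_1$. So \eqref{eq cone} gives \eqref{eq conehyp} at $(t_1,r\xi)$ with $\omega=1/4$. By Step 2, $\pa_\xi u_1(t_1,r\xi)<-\sigma/4$. Integrating in $r$, we find $M\geq\sigma\lambda_1/4$, against \eqref{eq choiceT}.

\medskip
\noindent{\it Step 4: Conclusion.} Suppose that the second alternative of Lemma \ref{lemma contact} occurs, with $t_1,\xi,x,i$ as in \eqref{eq contact}. By Step 1 and \eqref{eq confined}, $|u(t_1,x)|>a$ and $|x|<5\lambda_1$. If $y\in B_{1/\sigma}(x)$ and $(y-x)\cdot\xi>-\eta/2$, then
\[
y\cdot\xi-\lambda_1\geq\eta/2\geq7\lambda_1\omega_0\geq\omega_0(|y|+\lambda_1).
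\]
Thus \eqref{eq conehyp} holds with $\omega=\omega_0$. Step 2 and \eqref{eq contact} give
\[
\sigma\omega_0<-\pa_\xi u_i(t_1,x)\leq\frac{(\Lambda+1)\e(t_1)}{\lambda'(t_1)}=\frac{2(\Lambda+1)A}{\kappa}\,e^{-\kappa t_1/2},
\]
which contradicts \eqref{eq choiceT}.

Hence \eqref{eq good} holds for all $t\geq T$. By \eqref{eq confined}, $|u|\leq\delta$ for $t\geq T$ and $|x|\geq5(\lambda_0+1)$. Lemma \ref{lemma barriers}(c) now yields \eqref{eq localization}. Together with \eqref{eq decay}, this shows that $u(t,x)\to0$ as $|x|\to\infty$ uniformly in $t$. By \eqref{eq jets}, the same is true of $Du$ and $D^2u$ for $t\geq1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor threshold}}
We repeat the argument with translations in place of reflections.

\begin{proof}
If $\tilde u$ satisfies (iii), then $u$ cannot satisfy (ii). If $u$ satisfies (iii), then $\tilde u$ cannot satisfy (i). So it suffices to reach a contradiction when both satisfy (iii). In that case both are localized on $[1,\infty)$, and we may assume that the center of $u$ is the origin. For $r\geq0$ let
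\[
\Theta(t,r)=\sup\big\{u_i(t,x)-\tilde u_i(t,x+h):x\in\R^n,\ |h|\leq r,\ 1\leq i\leq m\big\}\geq0.
\]

\noindent{\it Step 1.} We claim that there are $T_1,\e_1,K_1>0$ with the following property. If $t_0\geq T_1$, $0<\e_0\leq\e_1$, $r_0>K_1\e_0$ and $\Theta(t_0,r_0)\leq\e_0$, then $\Theta(t,r_0-K_1\e_0)\to0$ as $t\to\infty$.

Fix a smooth $G:\R^n\to[1,2]$ that equals $1$ outside $B_1$ and satisfies
\[
-\cM^+(D^2G)-\Lambda|DG|>2(\Lambda+1)\qquad\text{in some ball }B_{\eta'}.
\]
It is enough that $G=2-N|x|^2$ near the origin, with $N$ large. Choose $R\geq1$ such that the core of $u$ lies in $\{|x|<R\}$ for $t\geq1$. By \eqref{eq rate}, \eqref{eq monotone} and Lemma \ref{lemma steep} with $\xi=x/|x|$, there are $\sigma>0$ and $T_1\geq2$ such that $|Du_i|\geq\sigma$ for all $i$, $t\geq T_1$ and $\eta'\leq|x|\leq R$.

Let $\e(t)=2\e_0e^{-\kappa(t-t_0)}$ and $r(t)=r_0-K_1\e_0(1-e^{-\kappa(t-t_0)})$. It suffices to show that
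\[
Z_i(t,h,x)=\tilde u_i(t,x+h)-u_i(t,x)+\e(t)G(x),\qquad|h|\leq r(t),
\]
stays positive. If not, \eqref{eq decay} provides a first zero $(t_1,h,x)$ of some $Z_i$, with $t_1>t_0$. For each unit vector $\nu$, the curve $t\mapsto(t,h+(r(t)-r(t_1))\nu,x)$ lies in the domain for $t_0\leq t\leq t_1$. Also, $D_xZ_i=0$ gives $D_hZ_i=Du_i-\e DG$. Optimizing in $\nu$, we get
\[
\pa_tZ_i\leq r'|D_hZ_i|=-\tfrac12K_1\kappa\e\,|Du_i-\e DG|\leq0.
\]
On the other hand, with $w=\tilde u(\cdot,\cdot+h)-u$, we find as in Lemma \ref{lemma contact} that
\[
\pa_tZ_i\geq\cL w_i-\e\big(\cM^+(D^2G)+\Lambda|DG|+\kappa G\big).
\]
By \eqref{eq minimum}, this lower bound is positive if $|x|<\eta'$ or $|x|>R$. Elsewhere it is at least $-C\e$, with $C$ depending only on $G$ and $\Lambda$, while the upper bound is at most $-K_1\kappa\sigma\e/4$ if $\e_1$ is small. For large $K_1$ we have a contradiction in all cases.

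\medskip
\noindent{\it Step 2.} Let $r^*$ be the largest $r\geq0$ such that $\Theta(t,r)\to0$. It exists because $\Theta(t,0)=0$, $\Theta$ is $M$-Lipschitz in $r$, and $u(t,0)$ stays away from zero while $\tilde u$ decays uniformly.

We use the following observation. Let $V,\tilde V\in C^1(\R^n;\R^m)$, with $D\tilde V\to0$ at infinity, and suppose that $\tilde V(\cdot+h)>V$ for all $|h|\leq r^*$. Then
\begin{equation}\label{eq slide}
\sup_{|h|\leq r^*+\theta}\ \sup_{x,i}\big(V_i(x)-\tilde V_i(x+h)\big)^+=o(\theta)\qquad\text{as }\theta\to0^+.
\end{equation}
Indeed, the strict inequality persists on any fixed ball for small $\theta$, and $D\tilde V$ is small outside a large ball.

If $r^*=0$, take $V=u(t_0,\cdot)$ and $\tilde V=\tilde u(t_0,\cdot)$ for a large $t_0$. These are strictly ordered by Proposition \ref{prop strong}(b), since $u\not\equiv\tilde u$.

If $r^*>0$, let $U,\tilde U$ be limits on $[-1,0]\times\R^n$ of $u(t_k+\cdot,\cdot)$ and $\tilde u(t_k+\cdot,\cdot)$, where $t_k\to\infty$. The convergence is uniform, and $\tilde U(\cdot,\cdot+h)\geq U$ for $|h|\leq r^*$. For no such $h$ can equality hold identically at time $-\frac12$. Otherwise $U(-\frac12,\cdot+h'-h)\geq U(-\frac12,\cdot)$ for all $|h'|\leq r^*$, which is impossible for a positive function that decays. By Proposition \ref{prop strong}(b), the inequalities are strict at time $0$. We take $V=U(0,\cdot)$ and $\tilde V=\tilde U(0,\cdot)$.

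In both cases, \eqref{eq slide} shows that for each small $\theta$ there is $t_0\geq T_1$ with $\Theta(t_0,r^*+\theta)\leq\theta/(2K_1)$. By Step 1, $\Theta(t,r^*+\theta/2)\to0$. This contradicts the definition of $r^*$.
\end{proof}

\section{Barrier estimates and related lemmata}\label{sec barriers}

The first lemma collects the upper bounds that come from the stability of zero.

\begin{lemma}\label{lemma barriers}
Let $u$ solve an admissible system in $I\times\R^n$. Set $c_0=(n+3)\Lambda+2$ and $\kappa'=\kappa/(4\Lambda)$.
\begin{enumerate}
\item[(a)] Let $I=[0,\infty)$ and $u(0,x)\to0$ as $|x|\to\infty$. For each $b\in(0,\delta/2]$ there is $A_b$ such that $|u(t,x)|\leq be^{-\kappa t}+A_be^{c_0t-|x|}$. In particular, \eqref{eq decay} holds.
\item[(b)] If \eqref{eq decay} holds and $\sup_x|u(t_0,x)|<\delta$, then $|u(t,x)|\leq\delta e^{-\kappa(t-t_0)}$ for $t\geq t_0$.
\item[(c)] If \eqref{eq decay} holds and $|u|\leq\delta$ for $t\geq t_0$ and $|x|\geq R$, then in that region
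\[
|u(t,x)|\leq2\delta\big(e^{-\kappa(t-t_0)}+e^{-\kappa'(|x|-R)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|u|$ reaches a smooth positive function $\psi$ from below for the first time, at an interior point where $u_i=|u|=\psi$. By (H1), at that point
\begin{equation}\label{eq touch}
\pa_t\psi\leq F_i(t,u,0,0)+\cM^+(D^2\psi)+\Lambda|D\psi|.
\end{equation}
Here $F_i(t,u,0,0)\leq\Lambda\psi$. If $\psi\leq\delta$, then (H2) with $z'=0$ gives $F_i(t,u,0,0)\leq-\gamma\psi$.

(a) Choose $A_b$ such that $|u(0,x)|<b+A_be^{-|x|}$. For $|\xi|=1$ and $\e>0$ let
\[
\psi=be^{-\kappa t}+\phi,\qquad\phi=e^{c_0t}\Big(A_be^{-x\cdot\xi}+\e\sqrt{1+|x|^2}\Big).
\]
Since $\psi$ grows at infinity, a first contact exists if $|u|<\psi$ ever fails. At the contact either $\psi\leq\delta$ or $\psi\leq2\phi$. In both cases $F_i(t,u,0,0)\leq-\gamma\psi+2(\Lambda+1)\phi$. Also $|D\phi|\leq\phi$ and $D^2\phi\leq\phi\,\mathrm{Id}$. So \eqref{eq touch} gives $-\kappa\psi+c_0\phi\leq-\gamma\psi+c_0\phi$, which is absurd. Now let $\e\to0$ and optimize in $\xi$.

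(b) Take $\psi=\delta e^{-\kappa(t-t_0)}$. If the bound fails, a first contact exists by \eqref{eq decay}, and \eqref{eq touch} gives $-\kappa\psi\leq-\gamma\psi$.

(c) In the half-space $\{x\cdot\xi\geq R\}$ take $\psi=2\delta\big(e^{-\kappa(t-t_0)}+e^{-\kappa'(x\cdot\xi-R)}\big)$. Then $|u|<\psi$ on the parabolic boundary. At a first contact $\psi\leq\delta$, and \eqref{eq touch} gives $-\kappa\leq-\gamma+2\Lambda\kappa'=-3\kappa/2$, which is false. Finally, optimize in $\xi$.
\end{proof}

The second lemma is the classical propagation of positivity, in a form that is stable under small errors.

\begin{lemma}\label{lemma spreading}
Let $\Omega\subset\R^n$ be open and convex. Let $v_k$ be scalar $C^{1,2}$ functions such that $v_k^-\to0$ and $(\cP v_k)^-\to0$ locally uniformly in $(-T,0]\times\Omega$. Let $(s,y)\in(-T,0)\times\Omega$ and $c>0$. Suppose that one of the inequalities $v_k\geq c$ and $\cP v_k\geq c$ holds in a fixed neighborhood of $(s,y)$ for all large $k$. Then $\liminf_k\min_{\cK}v_k>0$ for each compact $\cK\subset(s,0]\times\Omega$.
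\end{lemma}

\begin{proof}
Choose $r\in(0,s+T)$ so small that the assumed inequality holds on $Q=[s-r,s]\times\overline{B_r}(y)$. Reducing $r$, we find a compact convex $\Omega'\subset\Omega$ that contains $\overline{B_r}(y)$ and all the balls $\overline{B_r}(x_1)$ with $(t_1,x_1)\in\cK$. After adding to $v_k$ positive constants that tend to zero, we have $v_k\geq0$ and $\cP v_k\geq0$ on $[s-r,0]\times\Omega'$. The comparison principle holds for $\cP$, because $\cP v<\cP\psi$ at any negative minimum of $v-\psi$ off the parabolic boundary.

If $\cP v_k\geq c$ on $Q$, we compare $v_k$ with $\psi=c'(t-s+r)(r^2-|x-y|^2)$, where $c'>0$ is so small that $\cP\psi\leq c$ on $Q$. So in both cases, after reducing $r$ and $c$, we have $v_k(s,\cdot)\geq c$ in $B_r(y)$.

Given $(t_1,x_1)\in\cK$, let $\zeta(t)$ be the affine path with $\zeta(s)=y$ and $\zeta(t_1)=x_1$. Its speed is bounded uniformly over $\cK$. Put $q=r^2-|x-\zeta(t)|^2$. Then $D^2(q^2)=8(x-\zeta)\otimes(x-\zeta)-4q\,\mathrm{Id}$, and in the slanted cylinder $\{q>0,\ s<t\leq t_1\}$ we get
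\[
\cP\big(e^{-N(t-s)}q^2\big)\leq e^{-N(t-s)}\Big((\Lambda-N)q^2+Cq-\frac{8}{\Lambda}(r^2-q)\Big)\leq0
\]
for a large $N$ that does not depend on $k$ or on $(t_1,x_1)$. Comparing $v_k$ with $cr^{-4}e^{-N(t-s)}q^2$ in this cylinder, we conclude that $v_k(t_1,x_1)\geq ce^{-NT}$.
\end{proof}

\begin{thebibliography}{BJP02}

\bibitem[BaS00]{BaS} A.~V. Babin and G.~R. Sell, \emph{Attractors of non-autonomous parabolic equations and their symmetry properties}, J. Differential Equations \textbf{160} (2000), 1--50.

\bibitem[BN91]{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem[BJP02]{BJP} J.~Busca, M.~A. Jendoubi and P.~Pol\'a\v{c}ik, \emph{Convergence to equilibrium for semilinear parabolic problems in $\R^N$}, Comm. Partial Differential Equations \textbf{27} (2002), 1793--1814.

\bibitem[BuS00]{BS} J.~Busca and B.~Sirakov, \emph{Symmetry results for semilinear elliptic systems in the whole space}, J. Differential Equations \textbf{163} (2000), 41--56.

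\bibitem[FM77]{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem[FP09]{FP} J.~F\"oldes and P.~Pol\'a\v{c}ik, \emph{On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry}, Discrete Contin. Dyn. Syst. \textbf{25} (2009), 133--157.

\bibitem[GNN81]{GNN} B.~Gidas, W.-M. Ni and L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. \textbf{7A} (1981), 369--402.

\bibitem[HeP94]{HP} P.~Hess and P.~Pol\'a\v{c}ik, \emph{Symmetry and convergence properties for non-negative solutions of nonautonomous reaction-diffusion problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 573--587.

\bibitem[HuP08]{HuP} J.~H\'uska and P.~Pol\'a\v{c}ik, \emph{Exponential separation and principal Floquet bundles for linear parabolic equations on $\R^N$}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 81--113.

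\bibitem[Jon83]{J} C.~K.~R.~T. Jones, \emph{Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions}, Rocky Mountain J. Math. \textbf{13} (1983), 355--364.

\bibitem[KS80]{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[Li91]{Li} C.~Li, \emph{Monotonicity and symmetry of solutions of fully nonlinear elliptic equations on unbounded domains}, Comm. Partial Differential Equations \textbf{16} (1991), 585--615.

\bibitem[MP17]{MP} H.~Matano and P.~Pol\'a\v{c}ik, \emph{An entire solution of a bistable parabolic equation on $\R$ with two colliding pulses}, J. Funct. Anal. \textbf{272} (2017), 1956--1979.

\bibitem[Pol05]{P1} P.~Pol\'a\v{c}ik, \emph{Symmetry properties of positive solutions of parabolic equations on $\R^N$: I. Asymptotic symmetry for the Cauchy problem}, Comm. Partial Differential Equations \textbf{30} (2005), 1567--1593.

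\bibitem[Pol06]{P2} P.~Pol\'a\v{c}ik, \emph{Symmetry properties of positive solutions of parabolic equations on $\R^N$: II. Entire solutions}, Comm. Partial Differential Equations \textbf{31} (2006), 1615--1638.

\bibitem[Pol07]{P3} P.~Pol\'a\v{c}ik, \emph{Estimates of solutions and asymptotic symmetry for parabolic equations on bounded domains}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 59--91.

\bibitem[Pol09]{P4} P.~Pol\'a\v{c}ik, \emph{Symmetry properties of positive solutions of parabolic equations: a survey}, in Recent Progress on Reaction-Diffusion Systems and Viscosity Solutions, World Scientific, 2009, 170--208.

\bibitem[Pol11]{P5} P.~Pol\'a\v{c}ik, \emph{Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 69--97.

\bibitem[PY04]{PY} P.~Pol\'a\v{c}ik and E.~Yanagida, \emph{Nonstabilizing solutions and grow-up set for a supercritical semilinear diffusion equation}, Differential Integral Equations \textbf{17} (2004), 535--548.

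\bibitem[Res26]{R} D.~Restrepo, \emph{Convergence of semilinear parabolic flows with general initial data}, arXiv:2603.00748, 2026.

\end{thebibliography}

\end{document}
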